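# Maximal solutions of the Navier–Stokes equations with stochastic Lie transport by a single contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodair and Crisan proved that the Navier–Stokes equations with stochastic Lie transport have a unique maximal strong solution, in velocity form on the torus and in vorticity form on a bounded domain. We give a short proof of both theorems and of their result for the Stratonovich form. A nearest-point projection makes the nonlinearity globally Lipschitz. After a large viscosity is added to both sides, one application of Banach's fixed point theorem solves the truncated equation for all time, for noise of any size. Uniqueness, maximality and the blow-up criterion follow by stopping.

## 1. The theorem

Fix $\nu>0$ and a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions. Let $W^1,W^2,\dots$ be independent $(\mathcal F_t)$-Brownian motions.

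The spatial domain is either the torus $\mathbb T^N$, $N\in\{2,3\}$, or a smooth bounded domain $\mathcal O\subset\mathbb R^3$. Let $P$ be the Leray projection onto $L^2_\sigma$, whose elements have mean zero in the case of the torus. Let $A=-P\Delta$ be the Stokes operator. For $s\ge0$ put $X_s=D(A^{s/2})$ and $\|x\|_s=\|A^{s/2}x\|_{L^2}$. We use the following textbook facts [6].

* $A$ has an orthonormal eigenbasis, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$.
* On $\mathbb T^N$, $X_s$ is the space of mean-zero divergence-free $H^s$ fields, with an equivalent norm. For integer $m$ we have $\|x\|_m=\|\nabla^m x\|_{L^2}$. The projection $P$ commutes with derivatives, and its kernel consists of the sums of a gradient and a constant.
* On $\mathcal O$, $X_1=\{x\in H^1_0:\operatorname{div}x=0\}$ with $\|x\|_1=\|\nabla x\|_{L^2}$. Also $X_2=X_1\cap H^2$, with norm equivalent to that of $H^2$.

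Given vector fields $\xi_i\in X_1$, the equations studied in [12], based on Holm's model [15], have the form

$$
du=\Big(-\nu Au+Q(u,u)+\tfrac12\sum_i PB_i^2u\Big)dt-\sum_i PB_iu\,dW^i,\qquad u(0)=u_0. \tag{1}
$$

In the **velocity form**, on $\mathbb T^N$,

$$
Q(x,y)=-P(x\cdot\nabla y),\qquad B_ix=\xi_i\cdot\nabla x+\sum_j x^j\nabla\xi_i^j .
$$

In the **vorticity form**, on $\mathcal O$,

$$
Q(x,y)=-P\big(Sx\cdot\nabla y-y\cdot\nabla Sx\big),\qquad B_ix=\xi_i\cdot\nabla x-x\cdot\nabla\xi_i .
$$

Here $S:X_1\to H^2(\mathcal O;\mathbb R^3)$ is any bounded linear operator. In [12] it is a fixed Biot–Savart operator from [8].

We treat three cases together:

* **(a)** the velocity form, with $m=1$;
* **(b)** the velocity form, with $m=2$;
* **(c)** the vorticity form, with $m=1$.

In each case set
$$V=X_{m+1},\qquad H=X_m,\qquad V'=X_{m-1}.$$

Let $\tau$ be a stopping time. A *solution on $[0,\tau]$*, of (1) or of any equation below, is a continuous adapted $H$-valued process $u$ such that, almost surely and for every $t<\infty$, we have $\int_0^{t\wedge\tau}\|u\|_V^2\,ds<\infty$ and the integrated equation holds in $V'$ at time $t\wedge\tau$. Inside integrals we use the version $u1_{\{u\in V\}}$, which is progressively measurable in $V$. If $\tau>0$ almost surely, $(u(\cdot\wedge\tau),\tau)$ is a *local strong solution*.

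Call $(u,\Theta)$ *admissible* if there are stopping times $\theta_j\uparrow\Theta$ such that each $(u(\cdot\wedge\theta_j),\theta_j)$ is a local strong solution of (1). As in [12], an admissible pair is a *maximal strong solution* if every admissible $(v,\Gamma)$ with $\Gamma\ge\Theta$ a.s. has $\Gamma=\Theta$ a.s.

**Theorem 1.** *In each of the cases (a), (b), (c), assume that $\sum_i\|\xi_i\|_{W^{m+1,\infty}}^2<\infty$. Let $u_0:\Omega\to H$ be $\mathcal F_0$-measurable. Then there is an admissible pair $(u,\Theta)$ with the following properties.*

1. *Every admissible $(v,\Gamma)$ satisfies $\Gamma\le\Theta$ and $v=u$ on $[0,\Gamma)$, almost surely. Hence $(u,\Theta)$ is the unique maximal strong solution.*
2. *Almost surely on $\{\Theta<\infty\}$, $\ \sup_{t<\Theta}\|u(t)\|_H=\infty$.*

*Moreover, in case (b) every local strong solution $(u,\tau)$ satisfies, in $L^2_\sigma$,*

$$
u(t)=u_0+\int_0^{t\wedge\tau}\big(-\nu Au+Q(u,u)\big)\,ds-\sum_i\int_0^{t\wedge\tau}PB_iu\circ dW^i. \tag{2}
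$$

Cases (a), (b) and (c) contain Theorems 2.5, 2.1 and 3.6 of [12], respectively. That paper assumes $\sum_i\|\xi_i\|^2_{W^{3,\infty}}<\infty$ in all three cases, and also $\xi_i\in W^{2,2}_0$ in case (c). Its blow-up criterion,
$$\sup_{t<\Theta}\|u(t)\|_1^2+\int_0^\Theta\|u\|_2^2\,dt=\infty,$$
follows from property 2.

## 2. Previous proofs and what is new

**Previous proofs.** Goodair and Crisan [12] verify two abstract criteria of Goodair, Crisan and Lang [13]. The first is proved using stopped Galerkin approximations, uniform bounds, a Cauchy estimate, a convergence lemma of Glatt-Holtz and Ziane [10], Zorn's lemma and a continuation argument. The second, needed for case (a), adds an approximation of the initial datum. Goodair [11] later sharpened the abstract blow-up criterion within the same scheme.

The shortest route previously available, to my knowledge, is through the critical variational setting of Agresti and Veraar [2, Theorem 3.3]. Lemma 2 below supplies its hypotheses. That theorem rests on the linear variational theory for gradient noise and on the two papers [1], which construct a local solution, extend it to a maximal one, and prove blow-up criteria. Their theory also gives criteria of the type in property 2 for subcritical equations [3, Theorem 1.1]. So the contribution of this note is the proof, rather than the small improvements in the statement.

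**What is new.** The proof has three ingredients.

1. *Truncation in a different norm.* We project onto a ball of $H$, but use the nearest-point projection of the stronger norm $\|\cdot\|_{m+3/4}$. The truncated equation is then globally Lipschitz and monotone at the level of strong solutions. It agrees with (1) until the $H$ norm becomes large, so no continuation argument is needed.
2. *One contraction on $[0,\infty)$.* We add $\mu Au\,dt$ to both sides, with $\mu$ large. Expanding a square shows that the resulting Picard map is a contraction, with no smallness of the noise or of the time interval. The only equations we solve directly are scalar linear ones. The same inequality gives uniqueness up to a stopping time.
3. *Polarization in place of double commutators.* The necessary cancellation between the Itô correction and the quadratic variation follows from the ordinary first-order energy estimate.

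No existence theorem for SPDEs is quoted, not even a linear one. We use neither compactness nor an infinite-dimensional Itô formula. Besides the facts in Section 1, the tools are Sobolev embeddings, elementary Hilbert space theory, Banach's fixed point theorem, basic properties of the stochastic integral, and the scalar Itô formula and Burkholder–Davis–Gundy inequality.

**Credit for the ideas.** Truncation by a scalar cut-off is standard; see for example [5, 7]. Composing with a nearest-point projection is a standard way to extend a Lipschitz map from a convex set.

The contraction is a stochastic parabolic form of Zarantonello's iteration [19]; see [9] for a related deterministic iteration. Picard iteration with small transport noise appears in [4]. Proposition 5 is a special case of the theorem of Pardoux [18] and Krylov–Rozovskii [16]. Other Galerkin-free approaches to such results use infinite-dimensional regularization [17] or the method of continuity [14].

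Cancellation estimates for Lie transport noise appear in [7, 12]. The compatibility of $B_i$ with $P$, which we reprove, was observed in [12].

## 3. Estimates on the operators

Let $(e_k)$ be the eigenbasis of $A$, normalized in $H$, and write $x=\sum_kx_ke_k$. Then
$$\|x\|_{m+s}^2=\sum_k\lambda_k^sx_k^2 .$$
The pairing $\langle f,y\rangle=\sum_kf_ky_k$ between $V'$ and $V$ extends the inner product of $H$, and

$$
\|Ay\|_{V'}=\|y\|_V,\qquad (Ay,f)_{V'}=\langle f,y\rangle . \tag{3}
$$

Put $Y=X_{m+3/4}$. Hölder's inequality gives

$$
\|y\|_Y\le\|y\|_H^{1/4}\|y\|_V^{3/4}. \tag{4}
$$

Finally, set $G_i=-PB_i$.

**Lemma 2.** *We have $G_i^2=PB_i^2$ on $V$. There are constants $C_0$ and $c_i$, with $\sum_ic_i^2<\infty$, such that*

$$
\|Q(x,y)\|_{V'}+\|Q(y,x)\|_{V'}\le C_0\|x\|_H\|y\|_Y\qquad(x,y\in Y), \tag{5}
$$

$$
\|G_ix\|_{V'}\le c_i\|x\|_H,\qquad \|G_iy\|_H\le c_i\|y\|_V\qquad(x\in H,\ y\in V), \tag{6}
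$$

$$
\langle G_i^2y,y\rangle+\|G_iy\|_H^2\le2c_i^2\|y\|_H\|y\|_V\qquad(y\in V). \tag{7}
$$

*Proof.* **The nonlinearity.** In dimension at most three, $W^{1,4}\subset L^\infty$ and $H^1\subset L^4$. Hence

$$
\big\||a|\,|\nabla b|\big\|_{L^2}+\big\||\nabla a|\,|b|\big\|_{L^2}\le C\|a\|_{W^{1,4}}\|b\|_{H^1}.
$$

In case (a), take $(a,b)=(y,x)$ and use $H^{7/4}\subset W^{1,4}$ to get (5). In case (b) take $(a,b)=(x,\nabla y)$, and in case (c) take $(a,b)=(Sx,y)$. Since $H^2\subset W^{1,4}$, these two cases give $\|Q(x,y)\|_{V'}\le C\|x\|_H\|y\|_H$, which implies (5).

**Boundedness and the identity for $G_i^2$.** Let $c_i=C\|\xi_i\|_{W^{m+1,\infty}}$, with $C$ large and independent of $i$. The operator $B_i$ is $\xi_i\cdot\nabla$ plus multiplication by a matrix of first derivatives of $\xi_i$. For $0\le k\le m$ it therefore maps $H^{k+1}$ to $H^k$, with norm at most a constant times $\|\xi_i\|_{W^{m+1,\infty}}$.

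On the torus this proves (6), because $P:H^k\to X_k$ is bounded. Also, for $f\in H^1$,

$$
B_if=\sum_j\xi_i^j\,(\partial_jf-\nabla f^j)+\nabla(\xi_i\cdot f).
$$

If $f$ is a gradient plus a constant, the sum vanishes and $PB_if=0$. Taking $f=(I-P)B_iy$ gives $PB_i^2y=G_i^2y$.

On $\mathcal O$, both claims follow once we know that $B_iy\in X_1$ for $y\in X_2$, since then $PB_iy=B_iy$. The $H^1$ field $\xi_i\cdot\nabla y-y\cdot\nabla\xi_i$ has zero trace because $\xi_i$ and $y$ do. As $\xi_i$ and $y$ are divergence free, its divergence is
$$\sum_{j,l}\big(\partial_l\xi_i^j\,\partial_jy^l-\partial_ly^j\,\partial_j\xi_i^l\big)=0 .$$
So it lies in $X_1$.

**The cancellation.** For $y\in V$,
$$(G_iy,y)_H=-\int\nabla^m(B_iy):\nabla^my .$$
On the torus this holds because $P$ is symmetric, commutes with derivatives and fixes $y$. On $\mathcal O$ it holds because $PB_iy=B_iy$.

Expand by the Leibniz rule. The only term containing $m+1$ derivatives of $y$ is $-\frac12\int\xi_i\cdot\nabla|\nabla^my|^2$. It is zero, since $\xi_i$ is divergence free and vanishes on the boundary, if there is one. Thus
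$$|(G_iy,y)_H|\le c_i\|y\|_H^2 .$$

Define $\beta(x,y)=\langle G_ix,y\rangle+(x,G_iy)_H$ on $H\times V$. On $V\times V$ this form is symmetric and satisfies $|\beta(y,y)|\le2c_i\|y\|_H^2$. By polarization,
$$|\beta(x,y)|\le2c_i\|x\|_H\|y\|_H\qquad(x,y\in V).$$
By (6), $\beta(\cdot,y)$ is continuous on $H$, so the bound extends by density to all $x\in H$. Taking $x=G_iy$ and using (6) gives (7). ∎

Write $Gy=(G_iy)_i$. For $g\in\ell^2(H)$ write $\|g\|^2=\sum_i\|g_i\|_H^2$ and $g\,dW=\sum_ig_i\,dW^i$. Equation (1) now reads

$$
du=F(u)\,dt+Gu\,dW,\qquad F(x)=-\nu Ax+\tfrac12\sum_iG_i^2x+Q(x,x).
$$

By Lemma 2, $G:V\to\ell^2(H)$ is bounded and $\|F(x)\|_{V'}\le C(1+\|x\|_H)\|x\|_V$. So the integrals in the definition of a solution exist.

## 4. The truncation

**Lemma 3.** *For each $R>0$ there are a map $F_R:V\to V'$ and constants $K,L>0$ with the following properties. First, $F_R(x)=F(x)$ whenever $\|x\|_H\le R$. Second, for $x,y\in V$, the differences $h=x-y$ and $\delta=F_R(x)-F_R(y)$ satisfy*

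$$
\|\delta\|_{V'}\le L\|h\|_V,\qquad 2\langle\delta,h\rangle+\|Gh\|^2\le-\nu\|h\|_V^2+K\|h\|_H^2. \tag{8}
$$

*Proof.* The set $E=\{x\in Y:\|x\|_H\le R\}$ is nonempty, closed and convex in the Hilbert space $Y$. Let $\Pi:Y\to E$ be the nearest-point projection for the norm of $Y$. It is $1$-Lipschitz in that norm and fixes $E$. Define

$$
F_R(x)=-\nu Ax+\tfrac12\sum_iG_i^2x+Q(\Pi x,\Pi x).
$$

Since $Q(a,a)-Q(b,b)=Q(a-b,a)+Q(b,a-b)$, estimate (5) gives

$$
\|Q(\Pi x,\Pi x)-Q(\Pi y,\Pi y)\|_{V'}\le2C_0R\,\|\Pi x-\Pi y\|_Y\le2C_0R\,\|h\|_Y .
$$

Together with (3) and (6), this proves the Lipschitz bound. Together with (4) and (7), it gives

$$
2\langle\delta,h\rangle+\|Gh\|^2\le-2\nu\|h\|_V^2+2\Big(\sum_ic_i^2\Big)\|h\|_H\|h\|_V+4C_0R\,\|h\|_H^{1/4}\|h\|_V^{7/4}.
$$

Young's inequality completes the proof. ∎

## 5. The contraction

For $\mu,K>0$ define an equivalent norm on $V$ by
$$|x|_*^2=\mu\|x\|_V^2+K\|x\|_H^2 .$$
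We need the energy estimate for the Stokes equation with additive forcing, with constant exactly one.

**Lemma 4.** *Let $\tau$ be a stopping time and let $z(0):\Omega\to H$ be $\mathcal F_0$-measurable. Let $f$ and $g$ be progressively measurable, with values in $V'$ and $\ell^2(H)$. Assume that*

$$
J=\|z(0)\|_H^2+\int_0^\tau e^{-Kt}\big(\mu^{-1}\|f\|_{V'}^2+\|g\|^2\big)\,dt
$$

*has finite expectation. Then every solution on $[0,\tau]$ of*

$$
dz+\mu Az\,dt=f\,dt+g\,dW \tag{9}
$$

*satisfies*

$$
\mathbb E\int_0^\tau e^{-Kt}|z|_*^2\,dt\le\mathbb EJ. \tag{10}
$$

*If $\tau=\infty$, a solution exists.*

*Proof.* In coordinates, (9) is the family of scalar equations

$$
dz_k+\mu\lambda_kz_k\,dt=f_k\,dt+\sum_ig_{ik}\,dW^i. \tag{11}
$$

Correspondingly $J=\sum_kJ_k$, where
$$J_k=z_k(0)^2+\int_0^\tau e^{-Kt}\Big(\frac{f_k^2}{\mu\lambda_k}+\sum_ig_{ik}^2\Big)dt .$$
Apply Itô's formula to $e^{-Kt}z_k^2$ and use $2f_kz_k\le\mu\lambda_kz_k^2+f_k^2/(\mu\lambda_k)$. For finite $t\le\tau$ this gives

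$$
e^{-Kt}z_k(t)^2+\int_0^te^{-Ks}(\mu\lambda_k+K)z_k^2\,ds\le J_k+M_k(t), \tag{12}
$$

where $M_k(t)=2\sum_i\int_0^{t\wedge\tau}e^{-Ks}z_kg_{ik}\,dW^i$ is a continuous local martingale. Let $\rho_n=n\wedge\inf\{t:|M_k(t)|\ge n\}$. Take expectations at $t=\tau\wedge\rho_n$, drop the first term, let $n\to\infty$, and sum over $k$. This proves (10).

Now let $\tau=\infty$ and solve each equation (11) by variation of constants. Then (12) holds for each $k$. Put $Z=\sup_{t\le\rho_n}e^{-Kt}z_k(t)^2$. By (12), $Z\le J_k+n$, so $Z$ is integrable. The quadratic variation of $M_k$ at $\rho_n$ is at most $4ZJ_k$. So (12) and the Burkholder–Davis–Gundy inequality give

$$
\mathbb EZ\le\mathbb EJ_k+C\,\mathbb E\sqrt{ZJ_k}\le\tfrac12\mathbb EZ+C'\,\mathbb EJ_k,
$$

with absolute constants. Absorbing $\frac12\mathbb EZ$, letting $n\to\infty$ and summing over $k$, we obtain
$$\mathbb E\sum_k\sup_{t\ge0}e^{-Kt}z_k(t)^2<\infty .$$
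Hence, almost surely, $z=\sum_kz_ke_k$ converges in $H$ locally uniformly in time. So $z$ is continuous and adapted. The proof of (10) used only (11), so it applies to $z$ and shows that $z\in L^2_{\rm loc}([0,\infty);V)$ almost surely. Finally, (9) holds in $V'$ because it holds in each coordinate. ∎

**Proposition 5.** *Let $R>0$ and $\mathbb E\|u_0\|_H^2<\infty$. The equation*

$$
du=F_R(u)\,dt+Gu\,dW,\qquad u(0)=u_0, \tag{13}
$$

*has a solution $u^R$ on $[0,\infty)$. For any stopping time $\tau$, every solution on $[0,\tau]$ agrees there with $u^R$, almost surely.*

*Proof.* Take $K$ and $L$ from Lemma 3, and set

$$
\mu=\nu+\frac{2L^2}{\nu},\qquad q=1-\frac{\nu}{2(\mu+K/\lambda_1)}\in(0,1).
$$

For $h$ and $\delta$ as in Lemma 3, relations (3) and (8) give the key inequality

$$
\begin{aligned}
\mu^{-1}\|\mu Ah+\delta\|_{V'}^2+\|Gh\|^2
&=\mu\|h\|_V^2+2\langle\delta,h\rangle+\|Gh\|^2+\mu^{-1}\|\delta\|_{V'}^2\\
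&\le|h|_*^2-\tfrac\nu2\|h\|_V^2\\
&\le q\,|h|_*^2 .
\end{aligned}\tag{14}
$$

**Existence.** Let $\mathbb X$ be the Hilbert space of progressively measurable $V$-valued processes, modulo $dt\otimes\mathbb P$-null sets, with

$$
\|v\|_{\mathbb X}^2=\mathbb E\int_0^\infty e^{-Kt}|v|_*^2\,dt<\infty .
$$

For $v\in\mathbb X$, let $\Phi(v)$ be the solution of

$$
dz+\mu Az\,dt=\big(\mu Av+F_R(v)\big)\,dt+Gv\,dW,\qquad z(0)=u_0 .
$$

Since $F_R$ is Lipschitz and $F_R(0)=0$, Lemma 4 shows that $\Phi(v)$ exists, is unique, and belongs to $\mathbb X$.

For $v,\tilde v\in\mathbb X$ put $h=v-\tilde v$ and $\delta=F_R(v)-F_R(\tilde v)$. The difference $\Phi(v)-\Phi(\tilde v)$ solves (9) with zero initial value, $f=\mu Ah+\delta$ and $g=Gh$. By (10) and (14),

$$
\|\Phi(v)-\Phi(\tilde v)\|_{\mathbb X}^2\le q\,\|v-\tilde v\|_{\mathbb X}^2 .
$$

So $\Phi$ has a fixed point $v$. The continuous process $u^R=\Phi(v)$ equals $v$ almost everywhere. The terms containing $\mu$ therefore cancel, and $u^R$ solves (13).

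**Uniqueness.** Let $v$ be any solution of (13) on $[0,\tau]$. Put $h=v-u^R$, $\delta=F_R(v)-F_R(u^R)$ and

$$
\sigma_n=\tau\wedge\inf\Big\{t:\int_0^{t\wedge\tau}|h|_*^2\,ds\ge n\Big\}.
$$

On $[0,\sigma_n]$, the process $h$ itself solves (9) with zero initial value, $f=\mu Ah+\delta$ and $g=Gh$. By (10) and (14),

$$
\mathbb E\int_0^{\sigma_n}e^{-Kt}|h|_*^2\,dt\le q\,\mathbb E\int_0^{\sigma_n}e^{-Kt}|h|_*^2\,dt<\infty .
$$

Both sides must vanish. Since $\sigma_n\uparrow\tau$, $h(0)=0$ and $h$ is continuous in $H$, we get $h=0$ on $[0,\tau]$. ∎

## 6. Proof of Theorem 1

**Reduction to square-integrable data.** Replace $\mathbb P$ by the equivalent probability measure with density proportional to $e^{-\|u_0\|_H}$. This density is $\mathcal F_0$-measurable, so the $W^i$ remain independent $(\mathcal F_t)$-Brownian motions. Null sets and stochastic integrals do not change, and hence neither does the assertion of the theorem. We may thus assume $\mathbb E\|u_0\|_H^2<\infty$.

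**Construction.** For $R=1,2,\dots$ let

$$
\tau_R=R\wedge\inf\{t\ge0:\|u^R(t)\|_H\ge R\}.
$$

On $[0,\tau_R]$, the process $u^R$ solves both (1) and the equation truncated at level $R+1$. By Proposition 5, $u^{R+1}=u^R$ there.

If $\|u_0\|_H\ge R$, then $\tau_R=0$. If $\|u_0\|_H<R$, then $\|u^{R+1}\|_H\le R$ on $[0,\tau_R]$, and continuity gives $0<\tau_R<\tau_{R+1}$. We can therefore define

$$
\Theta=\lim_{R\to\infty}\tau_R,\qquad u=u^R\ \text{ on }[0,\tau_R].
$$

Let $n_0=\lceil\|u_0\|_H\rceil$ and $\theta_j=\tau_{n_0+j}$ for $j\ge1$. On the $\mathcal F_0$-measurable event $\{n_0=n\}$ we have $\theta_j=\tau_{n+j}>0$ and $u=u^{n+j}$ on $[0,\theta_j]$. So $\theta_j$ is a positive stopping time. By locality of the stochastic integral, $(u(\cdot\wedge\theta_j),\theta_j)$ is a local strong solution. Since $\theta_j\uparrow\Theta$, the pair $(u,\Theta)$ is admissible.

**Blow-up.** Suppose $\Theta<\infty$. For every integer $R>\max(\Theta,\|u_0\|_H)$ we have $\tau_R<\Theta<R$, and therefore $\|u(\tau_R)\|_H=R$. This proves property 2.

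**Uniqueness and maximality.** Let $(v,\tau)$ be a local strong solution of (1). Fix $R$ and put
$$\sigma=\tau\wedge\inf\{t:\|v(t)\|_H\ge R\}.$$
Then $v$ solves (13) on $[0,\sigma]$, so $v=u^R$ there. If $\sigma<\tau$, then $\|u^R(\sigma)\|_H\ge R$, and so $\tau_R\le\sigma$. In every case, therefore, $v=u^R$ on $[0,\tau\wedge\tau_R]$. Letting $R\to\infty$ gives $v=u$ on $[0,\tau]\cap[0,\Theta)$.

On the event $\{\Theta<\tau\}$, the time $\Theta$ is finite and the continuous path $v$ is bounded in $H$ on $[0,\Theta]$. By property 2, this event is null. Thus $\tau\le\Theta$ almost surely. Applying this to each of the local solutions that define an admissible pair $(v,\Gamma)$ proves property 1.

**The Stratonovich form.** In case (b), a local strong solution $(u,\tau)$ is a continuous semimartingale in $V'=X_1$. By (6) for case (a), $G_i:X_1\to X_0$ is bounded. So $G_iu$ is a continuous semimartingale in $X_0=L^2_\sigma$, with local martingale part $\sum_j\int_0^{\cdot\wedge\tau}G_iG_ju\,dW^j$. Its covariation with $W^i$ is $\int_0^{\cdot\wedge\tau}G_i^2u\,ds$. By the definition of the Stratonovich integral,

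$$
\int_0^{t\wedge\tau}G_iu\circ dW^i=\int_0^{t\wedge\tau}G_iu\,dW^i+\frac12\int_0^{t\wedge\tau}G_i^2u\,ds .
$$

By (6) and $\sum_ic_i^2<\infty$, the sums over $i$ of both terms on the right converge in probability, locally uniformly in $t$. Summing and substituting into (1) gives (2). ∎

**Remark.** The proof also covers the scalar vorticity equation on a smooth bounded planar domain, with the $\xi_i$ divergence free and zero on the boundary. Take $A$ to be the Dirichlet Laplacian, $P=I$, $B_i=\xi_i\cdot\nabla$ and $Q(x,y)=-Sx\cdot\nabla y$. Lemma 2 is proved as in case (c), without the divergence computation, and the rest is unchanged.
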